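\documentclass[a4paper,12pt]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\mf}{\mathfrak}
\newcommand{\floor}[1]{\left\lfloor #1\right\rfloor}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Exc}{Exc}
\DeclareMathOperator{\lct}{lct}
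\DeclareMathOperator{\plct}{plct}
\DeclareMathOperator{\QM}{QM}

\title{Generalized complements of potentially log canonical pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a complex projective pair is potentially log canonical if and only if it has a generalized log canonical complement. We also prove the ascending chain condition for potential log canonical thresholds. Both results hold in every dimension, without assuming that the variety is of Fano type or that the anticanonical divisor has a Zariski decomposition.
\end{abstract}

\maketitle

\section{Introduction}

All varieties are defined over $\C$, apart from the reductions modulo $p$ in Corollary \ref{cor:F}. Let $(X,\Delta)$ be a projective pair for which $L\coloneqq-(K_X+\Delta)$ is pseudoeffective. Choi and Park \cite{CP} call the pair \emph{potentially log canonical (plc)} if
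$$
A_{X,\Delta}(E)\ge \sigma_E(L)
$$
for every prime divisor $E$ over $X$. Here $A_{X,\Delta}$ is the log discrepancy and $\sigma_E$ is Nakayama's asymptotic order of vanishing. The pair is \emph{potentially klt (pklt)} if the difference of the two sides has a positive lower bound. This difference is the log discrepancy that $E$ would have on an anticanonical minimal model, so the definitions predict the singularities of a model that may not exist.

The basic problem is to find the geometry behind these valuative conditions. If $L$ is big, then pklt pairs are exactly the pairs of Fano type \cite{CP,CJK}. Choi, Jang, Kim and Lee \cite{CJKL} showed, by means of a quasi-monomial valuation computing the log canonical threshold of $L$, that the anticanonical MMP can be run on every pklt pair. For plc pairs that program can get stuck, since a $(K_X+\Delta)$-positive ray need not be admissible in the sense of \cite{CJL2}. The existence theorems for anticanonical minimal models in \cite{Jan,CJL1} assume a birational Zariski decomposition of $L$.

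Our first theorem gives a geometric characterization of plc pairs in general.

\begin{theorem}\label{thm:1}
Let $(X,\Delta)$ be a projective pair of dimension $n$, where $\Delta$ is a $\Q$-divisor. The following are equivalent.
\begin{enumerate}[$(1)$]
\item The pair $(X,\Delta)$ is potentially log canonical.
\item There is a projective $\Q$-factorial dlt pair $(Y,B)$, with $Y$ birational to $X$ and $B$ a $\Q$-divisor, such that $-(K_Y+B)$ is nef and $A_{Y,B}\le A_{X,\Delta}$.
\item There are a $\Q$-divisor $\Delta^+\ge\Delta$ and a b-nef $\Q$-Cartier b-divisor $\mathbf M$ such that $(X,\Delta^++\mathbf M)$ is generalized log canonical and $K_X+\Delta^++\mathbf M_X\sim_\Q0$.
\end{enumerate}
Moreover, suppose that the coefficients of $\Delta$ lie in a DCC set $I\subseteq[0,1]$. Then in $(2)$ one can arrange that the coefficients of $B$ lie in $I\cup\{1\}$, and that all nonzero log discrepancies of $(Y,B)$ are at least a constant $\varepsilon(n,I)>0$.
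\end{theorem}

Thus, for the anticanonical divisor, the potential pairs of \cite{CP} and the generalized pairs of \cite{BZ} describe the same class of varieties. The nef part $\mathbf M$ cannot be omitted (Remark \ref{rem:final}).

Let $(X,\Delta)$ be plc and let $D\neq0$ be an effective $\R$-Cartier divisor. The \emph{potential log canonical threshold} is
$$
\plct(X,\Delta;D)\coloneqq\sup\{t\ge0\mid (X,\Delta+tD)\text{ is plc}\}.
$$
Choi and Jang \cite{CJ} introduced these thresholds and studied their ascending chain condition. On varieties of Fano type, where every MMP is available, they are the $\R$-complementary thresholds treated in \cite{HLS,Sho}. We prove the ACC for arbitrary projective pairs.

\begin{theorem}\label{thm:2}
Fix a positive integer $n$ and DCC sets $I\subseteq[0,1]$ and $J\subseteq\R_{>0}$. Consider all plc pairs $(X,\Delta)$ of dimension $n$ with coefficients in $I$, and all $\R$-Cartier divisors $D\ne0$ with coefficients in $J$. The numbers $\plct(X,\Delta;D)$ form a set that satisfies the ascending chain condition.
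\end{theorem}

A conjecture that goes back to Schwede and Smith \cite{SS} predicts that varieties of dense globally $F$-split type are of Calabi--Yau type. Theorem \ref{thm:1} proves this up to a nef part.

\begin{corollary}\label{cor:F}
Let $X$ be a normal projective variety of dense globally $F$-split type. Then there is a generalized log canonical pair $(X,\Delta^++\mathbf M)$ with $K_X+\Delta^++\mathbf M_X\sim_\Q0$.
\end{corollary}

Let us outline the proofs. A plc pair carries a \emph{limit complement}: a nonnegative pointwise limit of the log discrepancy functions of pairs $(X,B)$ for which $K_X+B$ tends to zero. The main new step is a way to raise the coefficients of a limit complement without running any anticanonical MMP. We double the free part of an approximate complement, run the ordinary MMP for the resulting dlt pair, and reflect the log discrepancies of its minimal model in those of the approximate complement. By the ACC theorems of \cite{HMX}, the reflected function is again nonnegative. This gives Theorem \ref{thm:2}.

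It also shows that a limit complement with a maximal set of lc places has no small positive log discrepancies. We deduce from this gap that all of its lc places are lc places of a single dlt pair. On that pair the anticanonical MMP with scaling exists and terminates, and it ends with the pair of Theorem \ref{thm:1}(2).

Several ideas are borrowed. Passing to a complement with as many lc places as possible is an idea of Shokurov \cite{Sho}. The stabilization of multiplier ideals comes from \cite{Hac,Leh}, and our use of Diophantine approximation is modeled on \cite[Proposition 4.1]{CJKL}. For termination we combine special termination with the bound on Cartier indices of Hacon and Wang \cite{HW}, whose method is based on preprints of OpenAI. The proof of Theorem \ref{thm:1} quotes two results from preprints of 2026, stated below as Theorems \ref{thm:JM} and \ref{thm:age}. The proof of Theorem \ref{thm:2} uses neither.

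Section \ref{sec:prelim} introduces weights and limit complements. Section \ref{sec:reflect} contains the reflection argument, Section \ref{sec:gap} the structure of limit complements with a gap, and Section \ref{sec:mmp} the termination statement. The main results are proved in Section \ref{sec:proofs}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Pairs}
We follow \cite{KM,Kol} for pairs and \cite{BZ} for generalized pairs. In a \emph{pair} $(X,\Delta)$, the variety $X$ is normal, $\Delta$ is an effective $\R$-divisor, and $K_X+\Delta$ is $\R$-Cartier. We also use $A_{X,\Delta}$ when $\Delta$ is not effective, and we write $A_X=A_{X,0}$. Prime divisors over $X$ include the prime divisors on $X$. For a big $\R$-Cartier divisor $L$, we put $\sigma_E(L)=\inf\{\ord_EG\mid 0\le G\sim_\R L\}$. Finitely many of these infima can be approximated by a single $G$. For pseudoeffective $L$, we put $\sigma_E(L)=\lim_{s\to0^+}\sigma_E(L+sH)$, where $H$ is ample.

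A \emph{log-smooth model} $(W,\Sigma)$ of $X$ is a projective resolution $W\to X$ together with a reduced simple normal crossing divisor $\Sigma$ that contains the exceptional locus. A model $(W',\Sigma')$ \emph{dominates} $(W,\Sigma)$ if $W'\to W$ is a morphism and $\Sigma'$ contains its exceptional locus and the preimage of $\Sigma$.

\subsection{Valuations}
We use the notation of \cite{JM}. The valuations that are monomial on $(W,\Sigma)$ form a cone complex $\QM(W,\Sigma)$, and there is a retraction $r_{W,\Sigma}$ onto it. Sequences of blow-ups of strata produce arbitrarily fine subdivisions of this complex. A quasi-monomial valuation is monomial with $\Q$-linearly independent weights on some model, and then on every model that dominates it \cite[Lemma 3.6]{JM}.

The following is the strong form of \cite[Conjecture 7.4]{JM}.

\begin{theorem}[\cite{ZV}]\label{thm:JM}
Let $Z$ be a smooth variety, $\mf q$ a nonzero ideal and $\mf a_\bullet$ a graded sequence of ideals. Suppose that $\lct^{\mf q}(\mf a_\bullet)=\inf_u\frac{A_Z(u)+u(\mf q)}{u(\mf a_\bullet)}$ is finite. Then every valuation that attains the infimum is quasi-monomial.
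\end{theorem}

The next result is due to OpenAI. We take its statement from \cite{HW}.

\begin{theorem}[{\cite[Theorem 4.1]{HW}}]\label{thm:age}
Let $(U_i,o_i)$ be a sequence of algebraic Gorenstein klt germs of a fixed dimension at least $2$. Suppose that a finite cyclic group $G_i$ acts on an affine representative of $U_i$, fixes $o_i$, and admits a semi-invariant generator of the canonical sheaf at $o_i$. Choose $\gamma_i\in G_i$. After passing to a subsequence, there are an integer $l>0$ and divisorial valuations $w_i$ centered at $o_i$ such that $A_{U_i}(w_i)$ is bounded and
$$
\exp\bigl(2\pi\sqrt{-1}\,w_i(h)\bigr)=\chi(\gamma_i)^l
$$
for every nonzero semi-invariant rational function $h$ on $U_i$, where $\chi$ is the character of $h$.
\end{theorem}

\subsection{Weights}
Let $W$ be a smooth projective variety of dimension $n$. The following notion is a variant of the homogeneous psh functions of Boucksom and Jonsson \cite{BJ}.

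\begin{definition}
A \emph{weight of class} $\alpha\in N^1(W)_\R$ is a real function $g$ on the set of prime divisors over $W$ with the following property. For every finite set $\cF$ of such divisors and every $\eta>0$, there is an effective $\R$-divisor $G$ on $W$ with $\|[G]-\alpha\|<\eta$ and $|\ord_EG-g(E)|<\eta$ for all $E\in\cF$.
\end{definition}

Fix a very ample divisor $H_W$. Given $\alpha$, choose Cartier divisors $D_m$, $m\ge1$, such that the classes $D_m-m\alpha$ are bounded, and both $D_m-m\alpha$ and $D_m-m\alpha-K_W-(n+1)H_W$ are ample.

\begin{lemma}\label{lem:approx}
Let $g$ be a weight of class $\alpha$. For every $m\geq 1$ there is a nonzero ideal $J_m$ such that $J_m\otimes\cO_W(D_m)$ is globally generated and
\begin{equation}\label{eq:approx}
\ord_EJ_m\le m\,g(E)\le\ord_EJ_m+A_W(E)
\end{equation}
for all prime divisors $E$ over $W$.
\end{lemma}

\begin{proof}
Let $V\subseteq H^0(W,D_m)$ be the space of sections $s$ with $\ord_Es+A_W(E)\ge mg(E)$ for all $E$. As $H^0(W,D_m)$ has finite dimension, $V$ is already cut out by the conditions indexed by a finite set $\cF$. Fix a prime divisor $E_0$ over $W$ and add it to $\cF$. Choose $G$ as in the definition, with $\eta$ small.

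By Nadel vanishing and Castelnuovo--Mumford regularity, $\cJ(mG)\otimes\cO_W(D_m)$ is globally generated. A general section $s$ of this sheaf satisfies $\ord_Es+A_W(E)>m\ord_EG$ for all $E$. By subadditivity \cite[Theorem 9.5.20]{Laz}, it also satisfies $\ord_{E_0}s\le m\ord_{E_0}G$. The left sides of these inequalities are integers. So for $\eta$ small enough we get $s\in V$ and $\ord_{E_0}s\le mg(E_0)$. Hence the base ideal $J_m$ of $V$ has the required properties.
\end{proof}

An inequality between linear combinations of $A_W$ and the orders of finitely many ideals, if true for all divisors, is true for all valuations $v$ with $A_W(v)<\infty$. To see this, retract to log resolutions. Therefore $g(v)\coloneqq\lim_m v(J_m)/m$ exists for such $v$ and satisfies \eqref{eq:approx}. This extension is homogeneous, nondecreasing in $v$, and concave on the cones of every log-smooth model.

\subsection{Limit complements}
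Let $X$ be a normal projective variety with an ample Cartier divisor $H$.

\begin{definition}
A \emph{limit complement} of $X$ is a function $a\ge0$ on the set of prime divisors over $X$ with the following property. For every finite set $\cF$ of such divisors and every $\eta>0$, there is an effective $\R$-divisor $B$ on $X$ such that $K_X+B\sim_\R sH$ with $0<s<\eta$, and $|A_{X,B}(E)-a(E)|<\eta$ for all $E\in\cF$. We say that $a$ \emph{dominates} a divisor $\Delta$ if $a(P)\le1-\mult_P\Delta$ for all prime divisors $P$ on $X$.
\end{definition}

The pairs $(X,B)$ are not required to be lc. The notion does not depend on $H$, since we may add small ample divisors to $B$. For a log-smooth model $(W,\Sigma)$ of $X$, we put
\begin{equation}\label{eq:CS}
C_\Sigma\coloneqq\sum_{P\subseteq\Sigma}(1-a(P))P,\qquad S_\Sigma\coloneqq\sum_{P\subseteq\Sigma,\ a(P)=0}P,\qquad g_\Sigma\coloneqq A_{W,C_\Sigma}-a .
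\end{equation}

\begin{lemma}\label{lem:basic}\hfill
\begin{enumerate}[$(1)$]
\item For each $E$, the numbers $A_{X,B}(E)$ are bounded above independently of $B\ge0$. The limit complements of $X$ form a compact set for pointwise convergence.
\item A pair $(X,\Delta)$ is plc if and only if some limit complement $a$ dominates $\Delta$. For every such $a$, we have $a(E)\le A_{X,\Delta}(E)-\sigma_E(-(K_X+\Delta))$.
\item Let $Y\to X$ be a projective birational morphism from a normal variety. If $a$ is a limit complement of $X$ and $a\le1$ on the exceptional divisors, then $a$ is a limit complement of $Y$.
\item Let $a$ be a limit complement and $f\colon(W,\Sigma)\to X$ a log-smooth model. Then $g_\Sigma$ is a weight of class $-(K_W+C_\Sigma)$. There are $\R$-divisors $C$ on $W$ such that $(W,C)$ is sub-lc, $f_*C\ge0$, $\mult_PC=1-a(P)$ for all $P\subseteq\Sigma$, and $K_W+C$ is ample with arbitrarily small numerical class.
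\end{enumerate}
\end{lemma}

\begin{proof}
(1) Choose an effective Weil divisor $D$ with $K_X-D$ Cartier. Then $A_{X,B}\le A_{X,-D}$. The set of limit complements is closed, so Tychonoff's theorem applies.

(2) Put $L=-(K_X+\Delta)$. If the pair is plc, then $E\mapsto A_{X,\Delta}(E)-\sigma_E(L)$ is a limit complement that dominates $\Delta$: take $B=\Delta+G$ with $0\le G\sim_\R L+sH$. Conversely, suppose that $a$ dominates $\Delta$. Fix an effective divisor $H_1\sim kH$ whose support contains $\Supp\Delta$. After adding small multiples of $H_1$, we may assume that the approximating divisors satisfy $B\ge\Delta$. Then $0\le B-\Delta\sim_\R L+sH$, so $\sigma_E(L+sH)\le A_{X,\Delta}(E)-A_{X,B}(E)$. Now pass to the limit.

(3) The crepant pullbacks of the approximating divisors become effective after adding small multiples of a fixed ample divisor that contains the exceptional locus.

(4) Write the crepant pullback of $B$ as $\sum_{P\subseteq\Sigma}c_PP+G$, where $G\ge0$ has no component in $\Sigma$. In the limit, $c_P\to1-a(P)$, $[G]\to-(K_W+C_\Sigma)$ and $\ord_EG\to g_\Sigma(E)$. So $g_\Sigma$ is a weight. Let $G_m$ be a general member of $|J_m\otimes\cO_W(D_m)|$, and put $C=C_\Sigma+\frac1mG_m$. We have $\frac1m\ord_EJ_m\le g_\Sigma(E)\le A_{W,C_\Sigma}(E)$, so $(W,C)$ is sub-lc. Since $g_\Sigma$ vanishes on the components of $\Sigma$, none of them lies in $G_m$. The class of $K_W+C$ is $\frac1m(D_m-m\alpha)$, where $\alpha=-(K_W+C_\Sigma)$. It is ample and tends to $0$.
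\end{proof}

\section{Reflection of complements}\label{sec:reflect}

Fix a positive integer $n$, a real number $t>0$, and DCC sets $I\subseteq[0,1]$ and $J\subseteq\R_{>0}$ with $0,1\in I$.

\begin{lemma}\label{lem:HMX}
There is $\varepsilon\in(0,t/2)$ with the following property. Let $Y$ be a $\Q$-factorial projective variety of dimension $n$. Let $\Delta$ and $D$ be divisors with coefficients in $I$ and $J$ respectively, such that $(Y,\Delta+(t-2\varepsilon)D)$ is lc. Then:
\begin{enumerate}[$(1)$]
\item $(Y,\Delta+tD)$ is lc;
\item if $Y\to T$ is a Mori fiber space for $K_Y+\Delta+(t-2\varepsilon)D$, then $-(K_Y+\Delta+tD)$ is nef over $T$.
\end{enumerate}
\end{lemma}

\begin{proof}
For small $\varepsilon$, (1) follows from the ACC for log canonical thresholds \cite[Theorem 1.1]{HMX}. Suppose that (2) fails for a sequence $\varepsilon_k\to0$. Then there are $t_k\in(t-2\varepsilon_k,t)$ and general fibers $F_k$ on which $\Delta+t_kD$ restricts to an lc Calabi--Yau boundary, with $D|_{F_k}\ne0$. We may assume that $t_k$ is strictly increasing. The coefficients of these boundaries then lie in a DCC set, hence in a finite set by \cite[Theorem 1.5]{HMX}. A component of $D|_{F_k}$ has coefficient $i_k+t_kj_k$ with $i_k\in I$ and $j_k\in J$. This sequence has a strictly increasing subsequence, a contradiction.
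\end{proof}

\begin{proposition}\label{prop:reflect}
Let $\varepsilon$ be as in Lemma \ref{lem:HMX}, and let $X$ be a normal projective variety of dimension $n$. Let $P_1,\dots,P_k$ be distinct prime divisors over $X$, and let $\delta_j\in I$ and $d_j\in J\cup\{0\}$. Suppose that $X$ has a limit complement $a$ with
$$
a(P_j)\le1-\delta_j-(t-\varepsilon)d_j\quad\text{for all }j.
$$
Then $X$ has a limit complement $a^+$ with $a^+(P_j)\le1-\delta_j-td_j$ for all $j$.
\end{proposition}

\begin{proof}
Choose a log-smooth model $f\colon(W,\Sigma)\to X$ on which every $P_j$ is a component of $\Sigma$. Write $f^*H\sim_\Q H_0+N$ with $H_0$ ample and $N\ge0$. Fix $s>0$ and a finite set $\cF$ of prime divisors over $X$.

\smallskip
\noindent\textbf{Step 1.} We construct a dlt pair by doubling the free part of an approximate complement.

Take $C$ as in Lemma \ref{lem:basic}(4), such that $sH_0-2(K_W+C)$ is ample. Let $\mu\colon W'\to W$ be a log resolution of $\Sigma\cup\Supp C$, and write $K_{W'}+C'=\mu^*(K_W+C)$ with $C'=\sum c_PP$. All $c_P$ are at most $1$. There is an effective divisor $M\sim_\R K_{W'}+C'$ with $\ord_EM=0$ for all $E\in\cF$.

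Call a prime divisor on $W'$ \emph{visible} if it is one of the $P_j$ or is not exceptional over $X$. Put
$$
b^-(P_j)=\delta_j+(t-2\varepsilon)d_j,\qquad b^+(P_j)=\delta_j+td_j,
$$
and put $b^\pm(P)=0$ for the other visible divisors. By hypothesis, $2c_P\ge b^-(P)+b^+(P)$ for every visible $P$. Let $S$ be the reduced sum of the invisible divisors and of the visible divisors with $2c_P-b^+(P)\ge1$. Define
\begin{gather*}
\Delta^\pm\coloneqq S+\sum_{P\not\subseteq S}b^\pm(P)P,\qquad
\Theta\coloneqq S+\sum_{P\not\subseteq S}c_PP,\\
\Gamma\coloneqq S+\sum_{P\not\subseteq S}\bigl(2c_P-b^+(P)\bigr)P.
\end{gather*}
Then $(W',\Gamma)$ is log smooth and dlt, and
\begin{equation}\label{eq:three}
\Delta^-\le\Gamma,\qquad C'\le\Theta,\qquad \Delta^++\Gamma=2\Theta.
\end{equation}
Moreover,
\begin{equation}\label{eq:visible}
\mult_P(2C'-\Gamma)\ge b^+(P)\quad\text{for every visible }P.
\end{equation}
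Let $H'\ge0$ be a small general ample $\R$-divisor on $W'$, so that $\ord_EH'=0$ for $E\in\cF$. The divisor $\Gamma+H'$ is $\R$-linearly equivalent to a big klt boundary. By \cite{BCHM}, a $(K_{W'}+\Gamma+H')$-MMP with scaling ends with a Mori fiber space or a good minimal model. Call it $Y$, and denote pushforwards to $Y$ by a subscript. The variety $Y$ is $\Q$-factorial and $(Y,\Delta^-_Y)$ is lc. So Lemma \ref{lem:HMX} applies to $\Delta_Y^-$ and $\Delta_Y^+$.

\smallskip
\noindent\textbf{Step 2.} We show that $Y$ is a minimal model.

Otherwise, let $\ell$ be a general curve in a general fiber of the Mori fiber space. Both $K_Y+\Gamma_Y$ and $K_Y+\Delta_Y^-$ are negative on $\ell$. On the other hand, $K_{W'}+\Theta\sim_\R M+\Theta-C'\ge0$. Hence
$$
(K_Y+\Delta_Y^+)\cdot\ell=2(K_Y+\Theta_Y)\cdot\ell-(K_Y+\Gamma_Y)\cdot\ell>0,
$$
which contradicts Lemma \ref{lem:HMX}(2).

\smallskip
\noindent\textbf{Step 3.} We reflect the minimal model in $C'$.

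By Lemma \ref{lem:HMX}(1), we have $A_{Y,\Delta_Y^+}\ge0$. So \eqref{eq:three} gives $A_{Y,\Gamma_Y}\le2A_{Y,\Theta_Y}$. Since $K_{W'}+C'-M\sim_\R0$, the sub-pairs $(W',C'-M)$ and $(Y,C'_Y-M_Y)$ have the same log discrepancies. As $\Theta_Y\ge C_Y'-M_Y$, we obtain
\begin{equation}\label{eq:key}
A_{Y,\Gamma_Y}(E)\le2A_{W',C'-M}(E)=2A_{W',C'}(E)\qquad(E\in\cF).
\end{equation}
The divisor $K_Y+\Gamma_Y+H'_Y$ is semiample. So there is an effective divisor $G\sim_\R K_{W'}+\Gamma+H'$ such that, for $E\in\cF$,
$$
\ord_EG=A_{Y,\Gamma_Y+H_Y'}(E)-A_{W',\Gamma+H'}(E)\le A_{Y,\Gamma_Y}(E)-A_{W',\Gamma}(E).
$$
Put
$$
C^+\coloneqq2C'-\Gamma+G.
$$
Then $K_{W'}+C^+\sim_\R2\mu^*(K_W+C)+H'$. By \eqref{eq:key}, for $E\in\cF$ we have
$$
A_{W',C^+}(E)=2A_{W',C'}(E)-A_{W',\Gamma}(E)-\ord_EG\ge2A_{W',C'}(E)-A_{Y,\Gamma_Y}(E)\ge0.
$$
By \eqref{eq:visible}, $\mult_PC^+\ge b^+(P)$ for every visible $P$.

\smallskip
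\noindent\textbf{Step 4.} We pass to the limit.

The divisor $\mu^*(sH_0-2(K_W+C))$ is nef and big, and each $\sigma_E$ is continuous on the big cone. If $H'$ was chosen small enough, there is therefore an effective divisor $N'\sim_\R\mu^*(sH_0-2(K_W+C))-H'$ with $\ord_EN'<s$ for $E\in\cF$. Then $K_{W'}+C^++N'+s\mu^*N\sim_\R s\mu^*f^*H$. Let $B$ be the pushforward of $C^++N'+s\mu^*N$ to $X$. It is effective, $K_X+B\sim_\R sH$, and
$$
A_{X,B}(P_j)\le1-\delta_j-td_j,\qquad A_{X,B}(E)\ge-s(1+\ord_EN)\quad(E\in\cF).
$$
The divisor $N$ does not depend on $s$ or $\cF$. Let $s\to0$ and let $\cF$ increase. By Lemma \ref{lem:basic}(1) and Tychonoff's theorem, the functions $A_{X,B}$ have a cluster point $a^+$. This is the required limit complement.
\end{proof}

\begin{corollary}\label{cor:gap}
There is $\varepsilon=\varepsilon(n,I)>0$ such that every plc pair $(X,\Delta)$ of dimension $n$ with coefficients in $I$ has a limit complement that dominates $\Delta$ and takes its values in $\{0\}\cup[\varepsilon,\infty)$.
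\end{corollary}

\begin{proof}
Take $\varepsilon$ from Lemma \ref{lem:HMX} with $t=1$ and $J=\{1\}$. The limit complements that dominate $\Delta$ form a nonempty compact set. By compactness and Zorn's lemma, one of them, say $a$, has a maximal zero set.

Suppose that $0<a(E)<\varepsilon$. Let $\cF$ be a finite subset of $a^{-1}(0)$. Apply Proposition \ref{prop:reflect} with $(\delta,d)=(0,1)$ for $E$, with $(\delta,d)=(1,0)$ for the members of $\cF$, and with $(\delta,d)=(\mult_P\Delta,0)$ for the remaining components $P$ of $\Delta$. We get a limit complement that dominates $\Delta$ and vanishes on $\cF\cup\{E\}$. By compactness, there is one that vanishes on $a^{-1}(0)\cup\{E\}$. This contradicts maximality.
\end{proof}

\section{Limit complements with a gap}\label{sec:gap}

In this section, $a$ is a limit complement of $X$ with values in $\{0\}\cup[\varepsilon,\infty)$ for some $\varepsilon>0$. We show that one log-smooth model accounts for all of its zeros.

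\subsection{Restriction to strata}
Let $(W,\Sigma)$ be a log-smooth model. Write $C$, $S$ and $g$ for the data in \eqref{eq:CS}, and let $J_m$ be the ideals attached to $g$. We have $0\le g\le A_{W,C}$. So both $a$ and $g$ vanish on the lc places of $(W,S)$.

A \emph{stratum} of $S$ is an irreducible component $Z$ of an intersection $S_1\cap\dots\cap S_r$ of distinct components of $S$. We allow $r=0$, in which case $Z=W$. By \eqref{eq:approx}, no $J_m$ vanishes along $Z$. Put
$$
C_Z\coloneqq(C-S_1-\dots-S_r)|_Z,\qquad\Sigma_Z\coloneqq(\Sigma-S_1-\dots-S_r)|_Z.
$$
A \emph{$Z$-modification} is a model $(W',\Sigma')$ that dominates $(W,\Sigma)$ and is isomorphic to it over the generic point of $Z$. The strict transform $Z'$ of $Z$ is again a stratum. Every log-smooth model of $Z$ is dominated by $(Z',\Sigma'_{Z'})$ for some $Z$-modification. Indeed, write the given model as the blow-up of an ideal of $\cO_Z$ whose cosupport contains the image of its boundary, and resolve the preimage of this ideal in $\cO_W$.

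Let $F$ be a prime divisor over $Z$. Choose a $Z$-modification on which $F$ is a component of $Z'\cap E$ for a component $E$ of $\Sigma'$. For $k\geq 0$, let $E_k$ be the divisor that is monomial at the generic point of $F$, with weight $k$ along $S_1,\dots,S_r$ and weight $1$ along $E$. It is obtained by blowing up $F$ successively $k$ times, and these blow-ups do not change $Z'$.

\begin{lemma}\label{lem:restrict}
The limit $g_Z(F)\coloneqq\lim_m\frac1m\ord_F(J_m\cO_Z)$ exists and defines a weight on $Z$. Put $a_Z\coloneqq A_{Z,C_Z}-g_Z$. Then $a(E_k)$ decreases to $a_Z(F)$ as $k\to\infty$. Moreover:
\begin{enumerate}[$(1)$]
\item $\ord_F(J_m\cO_Z)\le m\,g_Z(F)$ for all $m$;
\item $a_Z$ is unchanged by $Z$-modifications and takes its values in $\{0\}\cup[\varepsilon,\infty)$;
\item if $a_Z(F)=0$, then $a(E_k)=0$ for all large $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
By adjunction, $A_{W,C}(E_k)=A_{W,C}(E)=A_{Z,C_Z}(F)$. For fixed $m$, the numbers $\ord_{E_k}J_m$ increase to $\ord_F(J_m\cO_Z)$. Hence $g(E_k)$ increases to a limit $\gamma\le A_{Z,C_Z}(F)$, and $\ord_F(J_m\cO_Z)\le m\gamma$ by \eqref{eq:approx}. For each $k$, we also have
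$$
\liminf_m\tfrac1m\ord_F(J_m\cO_Z)\ge\lim_m\tfrac1m\ord_{E_k}J_m=g(E_k).
$$
Thus $g_Z(F)=\gamma$. The divisors $\frac1mG_m|_Z$, with $G_m$ general in $|J_m\otimes\cO_W(D_m)|$, show that $g_Z$ is a weight. The other claims follow from $a(E_k)\searrow a_Z(F)$.
\end{proof}

\begin{lemma}\label{lem:dichotomy}
Let $v$ be a nontrivial real valuation of $\C(Z)$. After a $Z$-modification, one of the following holds.
\begin{enumerate}[$(1)$]
\item There are $\delta>0$ and an open set $U\subseteq Z$, containing the closure of the center of $v$, such that $a_Z(F)\ge\delta A_Z(F)$ for all $F$ centered in $U$.
\item The center of $v$ is the generic point of a stratum $Z_1\subsetneq Z$ of $S$, and the residue field of $v$ is $\C(Z_1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $I_m\subseteq\cO_Z$ be the ideals that Lemma \ref{lem:approx} attaches to $g_Z$. For $m\ge2$, put
$$
\ell_m(u)\coloneqq(1-\tfrac1m)A_Z(u)-u(C_Z)-\tfrac1mu(I_m).
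$$
Then $\ell_m\le a_Z$ on divisors.

Suppose first that $\ell_m(v)>0$ for some $m$. This includes the case $A_Z(v)=\infty$. Choose a log-smooth model $(Z',\Sigma')$ of $Z$ that resolves $C_Z$ and $I_m$ and satisfies $\ell_m(r_{Z',\Sigma'}(v))>0$. After blowing up strata, we may assume that $\ell_m$ is positive on all rays of all cones that contain $r_{Z',\Sigma'}(v)$. Write $\ell_m=(1-\frac1m)A_{Z',C'}$, with $C'$ supported on $\Sigma'$. The components of $C'$ with coefficient at least $1$ are then disjoint from the closure of the center of $v$. This gives (1) on $Z'$, and hence on every higher model.

Otherwise $A_Z(v)<\infty$, and letting $m\to\infty$ gives $a_Z(v)=0$. We claim that $v$ is quasi-monomial. Choose an effective Cartier divisor $D$ with $C_Z+D\ge0$, and put $\mf q=\cO_Z(-D)$. Let $\mf a_\bullet(v)$ be the sequence of valuation ideals of $v$. If $A_Z(u)<\infty$ and $u(\mf a_\bullet(v))=1$, then $u\ge v$. Since $a_Z(u)\geq0$, we get
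$$
A_Z(u)+u(\mf q)\ge g_Z(u)+u(C_Z+D)\ge g_Z(v)+v(C_Z+D)=A_Z(v)+v(\mf q).
$$
So $v$ computes $\lct^{\mf q}(\mf a_\bullet(v))$, and the claim follows from Theorem \ref{thm:JM}.

After a $Z$-modification, $v$ is an interior point of a cone $\R_{\ge0}^q$ of $\QM(Z,\Sigma_Z)$, and its coordinates are $\Q$-linearly independent. On this cone $a_Z$ is convex and homogeneous, hence Lipschitz near $v$. Fix a small $\eta>0$. The ray $\R_{>0}v$ is dense in $\R^q/\Z^q$. So there are lattice points $u=\lambda v+w$, with $\lambda$ large and $w$ arbitrarily close to any one of the $2q$ vectors $\pm\eta e_j$. For these points $a_Z(u)=\lambda a_Z(v+w/\lambda)=O(\eta)$, and so $a_Z(u)=0$ by Lemma \ref{lem:restrict}(2). They span a cone that contains $v$ in its interior. By convexity, $a_Z$ vanishes near $v$.

After blowing up strata, we may therefore assume that $v$ is monomial, with independent weights, along divisors $F_1,\dots,F_q$ with $a_Z(F_j)=0$. Blow up each $F_j$ repeatedly in $W$. By Lemma \ref{lem:restrict}(3), each $F_j$ is then cut out on $Z$ by a component of $S$. This gives (2).
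\end{proof}

\subsection{A single model}

\begin{proposition}\label{prop:model}
There are a log-smooth model $(W,\Sigma)$ of $X$ and $\delta>0$ such that $a(E)\ge\delta A_{W,S_\Sigma}(E)$ for all prime divisors $E$ over $X$. The inequality persists on every model that dominates $(W,\Sigma)$.
\end{proposition}

\begin{proof}
Suppose that $(W',\Sigma')$ dominates $(W,\Sigma)$. Since $a$ vanishes on the lc places of $(W,S_\Sigma)$, the crepant pullback of $S_\Sigma$ is at most $S_{\Sigma'}$. Thus $A_{W',S_{\Sigma'}}\le A_{W,S_\Sigma}$, which proves the second assertion.

\smallskip
\noindent\textbf{Step 1.} Suppose that the first assertion fails. Then all the sets
$$
\mathcal B(W,\Sigma,\delta)\coloneqq\{E\mid a(E)<\delta A_{W,S_\Sigma}(E)\}
$$
are nonempty, and the intersection of any two of them contains a third. Choose an ultrafilter on the set of prime divisors over $X$ that contains all of these sets. Below, ``almost all'' refers to this ultrafilter. The ring
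$$
\{h\in\C(X)\mid\ord_Eh\ge0\text{ for almost all }E\}
$$
is the valuation ring of a Krull valuation $\nu$. An inequality $\nu(h)>\nu(h')$ means that $\ord_Eh>\ord_Eh'$ for almost all $E$. On any model, almost all $E$ are centered in a given affine neighborhood of the center of $\nu$, as one sees by testing generators of its coordinate ring.

\smallskip
\noindent\textbf{Step 2.} Consider the models $(W,\Sigma)$ and strata $Z$ of $S_\Sigma$ with the following property: some coarsening of $\nu$ is centered at the generic point of $Z$ and has residue field $\C(Z)$. The trivial coarsening shows that $Z=W$ has this property. Choose such a $Z$ of the smallest possible dimension, and let $\bar\nu$ be the valuation of $\C(Z)$ induced by $\nu$. Let $x\in Z$ be the center of $\bar\nu$, which is also the center of $\nu$.

We claim that, after a $Z$-modification, there are $\delta>0$ and an affine neighborhood $U\subseteq W$ of $x$ such that
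\begin{equation}\label{eq:kltZ}
a_Z(F)\ge\delta A_Z(F)\quad\text{for all $F$ centered in }U\cap Z.
\end{equation}
If $\bar\nu$ is trivial, this follows from $a_Z\ge\ell_2$, in the notation of the previous proof. Otherwise, apply Lemma \ref{lem:dichotomy} to the rank one coarsening of $\bar\nu$. Case (2) would contradict the minimality of $\dim Z$, and case (1) gives \eqref{eq:kltZ}.

\smallskip
\noindent\textbf{Step 3.} We lift \eqref{eq:kltZ} to $W$. Put $S'=S_1+\dots+S_r$. Choose an effective Cartier divisor $D$, supported on $\Sigma-S'$, such that $\Phi\coloneqq C-S'+D\ge0$. Shrink $U$ so that $S_i$ and $D$ have equations $s_i$ and $h$ on $U$, and so that $s_1,\dots,s_r$ generate the ideal of $Z\cap U$.

There is $c>0$ with $\ord_F(D|_Z)\le cA_Z(F)$ for all $F$. By \eqref{eq:kltZ} and Lemma \ref{lem:restrict}(1), for $F$ centered in $U\cap Z$ we have
$$
\ord_F(\Phi|_Z)+\tfrac1m\ord_F(J_m\cO_Z)\le\Bigl(1-\frac{\delta}{1+c}\Bigr)\bigl(A_Z(F)+\ord_F(h|_Z)\bigr).
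$$
So there is $\kappa>1$, independent of $m$, such that $h|_Z$ lies in $\cJ(Z,\kappa\Phi|_Z,(J_m\cO_Z)^{\kappa/m})$ on $U\cap Z$. Let $0<\eta<1$, and apply the restriction theorem \cite[Theorem 9.5.1]{Laz} $r$ times. We obtain a function
$$
h'\in H^0\bigl(U,\cJ(W,(1-\eta)S'+\kappa\Phi,J_m^{\kappa/m})\bigr)\quad\text{with}\quad h'\equiv h \bmod(s_1,\dots,s_r).
$$

Since $h$ is a unit at the generic point of $Z$, we have $\nu(s_i)>\nu(h)$. Hence almost all $E$ are centered in $U$ and satisfy $\ord_Es_i>\ord_Eh$ for every $i$. For such $E$ we have $\ord_Eh'=\ord_Eh$, whatever $m$ and $\eta$ are. Therefore
$$
A_{W,(1-\eta)S'}(E)+\ord_ED>\kappa\bigl(\ord_E\Phi+\tfrac1m\ord_EJ_m\bigr).
$$
Letting $\eta\to0$ and $m\to\infty$, we get
$$
a(E)=A_{W,S'}(E)+\ord_ED-\ord_E\Phi-g(E)\ge(1-\kappa^{-1})A_{W,S_\Sigma}(E).
$$
So almost all $E$ lie outside $\mathcal B(W,\Sigma,1-\kappa^{-1})$, a contradiction.
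\end{proof}

\section{The anticanonical MMP on dlt pairs}\label{sec:mmp}

Steps 3 and 4 of the following proof adapt the argument of \cite{HW} to lc centers and to the anticanonical divisor.

\begin{proposition}\label{prop:mmp}
Let $(Y,B)$ be a projective $\Q$-factorial dlt pair of dimension $n$, where $B$ is a $\Q$-divisor, and let $L=-(K_Y+B)$ be pseudoeffective. Suppose that, for some rational $\delta\in(0,1)$,
$$
\sigma_E(L)\le(1-\delta)A_{Y,B}(E)\quad\text{for all prime divisors $E$ over }Y.
$$
Then the $L$-MMP with scaling of an ample Cartier divisor $H$ exists and terminates. It ends with a $\Q$-factorial dlt pair $(Y',B')$ such that $-(K_{Y'}+B')$ is nef and $A_{Y',B'}(E)=A_{Y,B}(E)-\sigma_E(L)$ for all $E$.
\end{proposition}

\begin{proof}
\textbf{Step 1.} We run the MMP. Let $t>0$ and $0<\theta\ll t$ be rational. The pair $(Y,(1-\theta)B)$ is klt, and $\sigma_E((1+\delta)L)\le(1-\delta^2)A_{Y,(1-\theta)B}(E)$. By \cite[Theorem 1.1]{CJK}, there is an effective divisor $G\sim_\Q(1+\delta)L+\frac12\delta tH$ such that $(Y,(1-\theta)B+G)$ is klt. Add a general effective divisor in the ample class $\frac12\delta tH+\theta B$. This gives a big klt boundary $\Gamma_t$ with $K_Y+\Gamma_t\sim_\Q\delta(L+tH)$.

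The steps with scaling number greater than $t$ are steps of a $(K_Y+\Gamma_t)$-MMP with scaling. By \cite{BCHM} they exist and are finite in number. We obtain a sequence $Y=Y_0\dashrightarrow Y_1\dashrightarrow\cdots$ with birational contractions $\varphi_i\colon Y_i\to T_i$ and rational scaling numbers $\lambda_i>0$. The divisor $L_i+\lambda_iH_i$ is semiample and $\varphi_i$-trivial. If the sequence is infinite, then $\lambda_i\to0$.

Put $a_i=A_{Y_i,B_i}$, and define
$$
d_i\coloneqq a_i-a_{i+1}\ge0,\qquad e_i\coloneqq a_0-a_i=\sum_{j<i}d_j,\qquad\rho_i\coloneqq\sum_{j<i}\Bigl(1-\frac{\lambda_i}{\lambda_j}\Bigr)d_j.
$$
On a common resolution, $d_i$ is the order function of the difference between the pullbacks of $L_i$ and $L_{i+1}$. By the negativity lemma, the support of this difference is the whole preimage of $\varphi_i(\Exc\varphi_i)$. Similarly, $\rho_i$ is the order function of the difference between the pullbacks of $L+\lambda_iH$ and $L_i+\lambda_iH_i$. So $\rho_i(E)=\sigma_E(L+\lambda_iH)=\frac1{k_i}\ord_E\mf b_i$, where $\mf b_i$ is the base ideal of $|k_i(L+\lambda_iH)|$ and $k_i$ is sufficiently divisible. It follows that
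\begin{equation}\label{eq:rho}
\rho_i\le\rho_{i+1},\qquad\rho_i(E)\le e_i(E)\le\sigma_E(L),\qquad\delta a_0\le a_i\le a_0.
\end{equation}
Thus all $(Y_i,B_i)$ are lc and have the same lc places. The functions $d_i$ vanish on these places. So every step is an isomorphism at the generic points of the lc centers, and all $(Y_i,B_i)$ are dlt. It remains to prove termination.

Suppose that the sequence is infinite. Let $V$ be an lc center of $(Y,B)$, or $Y$ itself, and let $V_i\subseteq Y_i$ be its strict transform. We prove by induction on $\dim V$ that $V_i\cap\Exc\varphi_i=\varnothing$ for $i\gg0$. For $V=Y$ this is a contradiction. The case $\dim V=0$ is already known. So assume the statement for all lc centers properly contained in $V$ and all $i\ge i_0$.

\smallskip
\noindent\textbf{Step 2.} We restrict to $V$. Adjunction \cite[Theorem 4.19]{Kol} gives dlt pairs $(V_i,B_{V_i})$ with $K_{V_i}+B_{V_i}=-L_i|_{V_i}$. Take common log resolutions that are isomorphisms at the generic point of $V$, and restrict the divisors of Step 1 to the strict transform of $V$. This gives functions $a_i^V=A_{V_i,B_{V_i}}$, $d_i^V\geq0$, $e_i^V$ and $\rho_i^V$ on divisorial valuations of $\C(V)$, related by the same formulas. Since $\lambda_i\to0$, we have
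$$
\rho_i^V\le e_i^V\le e^V\coloneqq\lim_k\rho_k^V.
$$
The inequality $a_i-\delta a_0\geq0$ says that a certain log smooth sub-pair is sub-lc. This property passes to strata, so $\delta a_0^V\le a_i^V\le a_0^V$.

In particular, the positive log discrepancies of the pairs $(V_i,B_{V_i})$ are bounded away from $0$. The coefficients of $B_{V_i}$ have the form $1-(1-\sum k_jb_j)/m$, where the $b_j$ are the coefficients of $B$, and $k_j\ge0$ and $m\geq1$ are integers. So they lie in a finite set. Fix an integer $d>0$ such that all $dB_{V_i}$ are integral and $d(K_V+B_V)$ is Cartier.

Put $V_i^\circ=V_i\setminus\floor{B_{V_i}}$. Fix a log resolution $\widetilde V$ of $(V_{i_0},B_{V_{i_0}})$ that dominates $V$. For $i\ge i_0$, the map $V_{i_0}\dashrightarrow V_i$ identifies neighborhoods of the reduced boundaries. So a divisorial valuation $v$ centered in $V_i^\circ$ is also centered in the klt locus $V_{i_0}^\circ$. Since $a_i^V\ge\delta a_{i_0}^V$, there is a constant $c$, independent of $i\ge i_0$, such that
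\begin{equation}\label{eq:compare}
A_{\widetilde V}(v)\le c\,a_i^V(v)\quad\text{for $v$ centered in }V_i^\circ.
\end{equation}

Fix $m\ge1$. The ideals $\cJ(\widetilde V,(\mf b_i\cO_{\widetilde V})^{m/k_i})$ decrease with $i$. By Nadel vanishing, they are all globally generated after twisting by one line bundle. So they are equal to a fixed ideal $J_m$ for $i\ge i(m)$. By subadditivity and the definition of multiplier ideals,
\begin{equation}\label{eq:uniform}
v(J_m)\le m\,e_i^V(v)\le m\,e^V(v)\le v(J_m)+A_{\widetilde V}(v)\qquad(i\ge i(m)).
\end{equation}

\smallskip
\noindent\textbf{Step 3.} We construct a countable set $\mathcal E\subseteq\R$ with the following property. Let $v_i$ be $\Z$-valued divisorial valuations, defined for infinitely many $i$, with $A_{\widetilde V}(v_i)$ bounded. Then a subsequence of $e_i^V(v_i)$ converges to a point of $\mathcal E$.

Choose a countable algebraically closed field $k_0\subseteq\C$ over which $\widetilde V$ and all $J_m$ are defined. Let $\mathcal E$ be the set of all limits $\lim_mv(J_m)/m$ that exist, where $v$ is a trivial or a $\Z$-valued divisorial valuation of $k_0(\widetilde V)$. This set is countable.

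Suppose that $A_{\widetilde V}(v_i)\le N$. For each nonzero $h\in k_0(\widetilde V)$, the integers $v_i(h)$ are bounded. So a subsequence of the $v_i$ converges pointwise on $k_0(\widetilde V)$ to a $\Z$-valued valuation $v$. We have $v(K_{V'/\widetilde V})\le N$ for every smooth projective model $V'\to\widetilde V$ over $k_0$. If the center of $v$ on $V'$ has codimension at least $2$, then blowing it up and resolving increases this integer. Hence $v$ is trivial or divisorial. For fixed $m$ and large $i$ in the subsequence, \eqref{eq:uniform} gives $0\le e_i^V(v_i)-v(J_m)/m\le N/m$. So $e_i^V(v_i)$ converges to $\lim_mv(J_m)/m\in\mathcal E$.

\smallskip
\noindent\textbf{Step 4.} We show that the Cartier index of $K_{V_i}+B_{V_i}$ on $V_i^\circ$ is bounded. This is clear if $\dim V=1$, so let $\dim V\ge2$. Let $V_i'\to V_i^\circ$ be a small $\Q$-factorialization, and let $D_i$ be the pullback of $d(K_{V_i}+B_{V_i})$. By the relative base point free theorem, it is enough to bound the Cartier index of $D_i$. Suppose that, along a subsequence, there are closed points $x_i\in V_i'$ at which $D_i$ has index $r_i\to\infty$.

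The classes of $K_{V_i'}$ and $D_i$ generate a finite subgroup of the local class group at $x_i$. Let $(U_i,o_i)\to(V_i',x_i)$ be the associated abelian quasi-\'etale cover. The germ $U_i$ is Gorenstein and klt, and it has a semi-invariant canonical generator. The pullback of $D_i$ is the divisor of a semi-invariant rational function $h_i$, whose character $\chi_i$ has order $r_i$.

Choose $\beta\in\R$ such that $l\beta\notin d\mathcal E+\Z$ for all integers $l>0$. Choose elements $\gamma_i$ of the Galois groups with $\chi_i(\gamma_i)\to\exp(2\pi\sqrt{-1}\beta)$. Apply Theorem \ref{thm:age} to the groups $\langle\gamma_i\rangle$, and let $v_i$ be the restriction of $w_i$ to $\C(V)$. It is a $\Z$-valued divisorial valuation centered in $V_i^\circ$, and $a_i^V(v_i)\le A_{V_i'}(v_i)=A_{U_i}(w_i)$ is bounded. By \eqref{eq:compare}, $A_{\widetilde V}(v_i)$ is bounded. Modulo $\Z$, we have $d\,a_0^V(v_i)\equiv0$ and $d\,a_i^V(v_i)\equiv-v_i(D_i)$. Therefore
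$$
d\,e_i^V(v_i)\equiv w_i(h_i)\longrightarrow l\beta\quad\text{in }\R/\Z.
$$
This contradicts Step 3. So there is $R>0$ such that $R(K_{V_i}+B_{V_i})$ is Cartier on $V_i^\circ$ for all $i\ge i_0$.

\smallskip
\noindent\textbf{Step 5.} We finish the induction. Let $i\ge i_0$, and let $T$ be the normalization of $\varphi_i(V_i)$. The birational morphisms $V_i\to T\leftarrow V_{i+1}$ are isomorphisms near the reduced boundaries, and $-(K_{V_{i+1}}+B_{V_{i+1}})$ is ample over $T$. By effective base point freeness \cite[Theorem 2.2.4]{Fuj}, there is a multiple $R'$ of $R$, independent of $i$, such that $-R'(K_{V_{i+1}}+B_{V_{i+1}})$ is relatively generated on $V_{i+1}^\circ$. Hence, over $V_i^\circ$, the function $R'd_i^V$ is the order function of an ideal $\mf c\subseteq\cO_{V_i^\circ}$, namely the base ideal of $-R'(K_{V_i}+B_{V_i})$ over $T$.

Suppose that $V_i$ meets $\Exc\varphi_i$. By the description of the support of $d_i$ in Step 1, we have $d_i^V\ne0$, so $\mf c$ is not the unit ideal. The log canonical threshold of $\mf c$ is then at most $n$ \cite[Theorem 18.22]{K92}. So there is a divisor $F$ centered in $V_i^\circ$ with $0<a_i^V(F)\le nR'd_i^V(F)$. On the other hand, for $i\ge i(m)$, \eqref{eq:uniform} and \eqref{eq:compare} give
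$$
d_i^V(F)\le e^V(F)-e_i^V(F)\le\frac{A_{\widetilde V}(F)}m\le\frac cm\,a_i^V(F).
$$
These inequalities are incompatible once $m>nR'c$. Thus $V_i\cap\Exc\varphi_i=\varnothing$ for $i\gg0$.
\end{proof}

\section{Proofs of main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:1}]
Assume (2). Let $\mathbf M$ be the Cartier closure of $-(K_Y+B)$, and put $\Delta^+=\sum_P(1-A_{Y,B}(P))P$, where $P$ runs over the prime divisors on $X$. Then $\Delta^+\ge\Delta$ and $K_X+\Delta^++\mathbf M_X=0$. The generalized log discrepancies are the numbers $A_{Y,B}(E)\geq0$. This gives (3).

Assume (3). Let $f\colon W\to X$ be a resolution on which $\mathbf M$ descends. Let $\Delta_W$ and $\Delta_W^+$ be the crepant pullbacks of the boundaries of $(X,\Delta)$ and $(X,\Delta^++\mathbf M)$. Then
$$
-f^*(K_X+\Delta)\sim_\Q\mathbf M_W+(\Delta_W^+-\Delta_W),
$$
and $\Delta_W^+-\Delta_W\ge0$ by the negativity lemma. So $-(K_X+\Delta)$ is pseudoeffective, and $\sigma_E(-(K_X+\Delta))\le\ord_E(\Delta^+_W-\Delta_W)\le A_{X,\Delta}(E)$. This gives (1).

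It remains to deduce (2) and the last assertion from (1). We may assume that $0,1\in I$.

\smallskip
\noindent\textbf{Step 1.} A plc pair is lc, and a crepant pullback changes neither $A_{X,\Delta}$ nor $\sigma_E(-(K_X+\Delta))$. After a dlt modification, we may therefore assume that $X$ is $\Q$-factorial and klt. Let $a$ be the limit complement given by Corollary \ref{cor:gap}. By Proposition \ref{prop:model}, there are $\delta>0$ and a log-smooth model $f\colon(W,\Sigma)\to X$, with $\Sigma$ containing the strict transform of $\Delta$, such that
\begin{equation}\label{eq:margin}
a\ge\delta A_{W,S},\qquad\text{where }S=S_\Sigma.
\end{equation}

\smallskip
\noindent\textbf{Step 2.} We extract the components of $S$. Write $f^*K_X=K_W+C_0$ and $f^*H\sim_\Q H_0+N$, with $H_0$ ample and $N\ge0$. Let $0<s\ll\theta\ll1$. Take $C$ as in Lemma \ref{lem:basic}(4) with $sH_0-(K_W+C)$ ample, and let $H'$ be a general effective divisor in this ample class. Consider
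$$
(1-\theta)(C+H')+\theta\Bigl(C_0+\frac{1-\theta}{\theta}sN\Bigr).
$$
This divisor is sub-klt, its pushforward is effective, and its sum with $K_W$ is $\R$-linearly trivial over $X$. So it is the crepant pullback of a klt pair on $X$. The components of $S$ have log discrepancy less than $1$ for this pair. By \cite[Corollary 1.4.3]{BCHM}, there is a projective birational morphism $Y_1\to X$ from a $\Q$-factorial variety whose exceptional divisors are exactly the exceptional components of $S$. Moreover, $Y_1$ is of Fano type over $X$.

Let $B_1$ be the boundary on $Y_1$ that has coefficient $1$ along $S$ and agrees with the strict transform of $\Delta$ elsewhere. Then $A_{Y_1,B_1}\le A_{X,\Delta}$. By \cite[Corollary 1.3.2]{BCHM}, a $-(K_{Y_1}+B_1)$-MMP over $X$ ends with a pair $(Y_2,B_2)$ such that $L_2\coloneqq-(K_{Y_2}+B_2)$ is nef over $X$. We have $A_{Y_2,B_2}\le A_{Y_1,B_1}$. By Lemma \ref{lem:basic}(3), $a$ is a limit complement of $Y_2$, and it dominates $B_2$. By Lemma \ref{lem:basic}(2), $L_2$ is pseudoeffective and
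\begin{equation}\label{eq:lower}
0\le a(E)\le A_{Y_2,B_2}(E)-\sigma_E(L_2)\quad\text{for all }E.
\end{equation}
In particular, $(Y_2,B_2)$ is lc.

\smallskip
\noindent\textbf{Step 3.} We verify the hypothesis of Proposition \ref{prop:mmp}. Put $B_W=\sum_P(1-A_{Y_2,B_2}(P))P$, where $P$ runs over the prime divisors on $W$. This divisor is supported on $\Sigma$ and has coefficient $1$ along $S$. So $B_W\ge S-c(\Sigma-S)$ for some $c>0$. Since $L_2$ is nef over $X$, the negativity lemma gives $A_{Y_2,B_2}\le A_{W,B_W}$. As $(W,\Sigma)$ is lc, we obtain
$$
A_{Y_2,B_2}(E)\le A_{W,S}(E)+c\ord_E(\Sigma-S)\le(1+c)A_{W,S}(E).
$$
Together with \eqref{eq:margin} and \eqref{eq:lower}, this yields
$$
\sigma_E(L_2)\le\Bigl(1-\frac{\delta}{1+c}\Bigr)A_{Y_2,B_2}(E)\quad\text{for all }E.
$$

\smallskip
\noindent\textbf{Step 4.} Apply Proposition \ref{prop:mmp} to a $\Q$-factorial dlt modification of $(Y_2,B_2)$. We get a $\Q$-factorial dlt pair $(Y,B)$ with $-(K_Y+B)$ nef. Each coefficient of $B$ is $1$ or a coefficient of $\Delta$. By \eqref{eq:lower},
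$$
a\le A_{Y,B}\le A_{Y_2,B_2}\le A_{X,\Delta}.
$$
Finally, suppose that $A_{Y,B}(E)>0$. Then $A_{W,S}(E)>0$ by Step 3, so $a(E)>0$ by \eqref{eq:margin}. Hence $A_{Y,B}(E)\ge a(E)\ge\varepsilon(n,I)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
We may assume that $0,1\in I$. Suppose that the thresholds $t_i=\plct(X_i,\Delta_i;D_i)$ are strictly increasing. Since plc pairs are lc, we have $t_i\le1/\min J$. So the $t_i$ converge to some $t>0$. Take $\varepsilon$ from Lemma \ref{lem:HMX}. For large $i$, there is $t'\ge t-\varepsilon$ such that $(X_i,\Delta_i+t'D_i)$ is plc. By Lemma \ref{lem:basic}(2), some limit complement of $X_i$ dominates $\Delta_i+(t-\varepsilon)D_i$. Apply Proposition \ref{prop:reflect} to the components of $\Delta_i+D_i$. It gives a limit complement that dominates $\Delta_i+tD_i$. So $(X_i,\Delta_i+tD_i)$ is plc, which contradicts $t_i<t$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:F}]
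By \cite{BCHM}, there is a projective birational morphism $X'\to X$ such that $X'$ is $\Q$-factorial and terminal and $K_{X'}$ is semiample over $X$. We show that $(X',0)$ is plc. The corollary then follows by pushing forward the generalized pair given by Theorem \ref{thm:1}.

Let $E$ be a prime divisor on a projective resolution $f\colon W\to X'$. Choose a very ample divisor $H_W$ such that $H_0\coloneqq K_W+(\dim X+1)H_W$ is ample. Let $m>0$ be such that $mK_{X'}$ is Cartier. Spread out all of these data. For a dense set of closed points $\mf p$ of the base, \cite[Theorem 4.3]{SS} gives an lc pair $(X_{\mf p},B_{\mf p})$ with $K_{X_{\mf p}}+B_{\mf p}\sim_\Q0$. By the negativity lemma, the crepant pullback of $B_{\mf p}$ to $X'_{\mf p}$ is effective. Let $G$ be the pullback of that divisor to $W_{\mf p}$. Then $0\le G\sim_\Q-f^*K_{X'_{\mf p}}$ and $\mult_{E_{\mf p}}G\le A_{X'}(E)$.

The test ideal $\tau(W_{\mf p},mG)$ is globally generated after twisting by $H_0-mf^*K_{X'}$ \cite[Theorem 4.1]{Mus}. Its order along $E_{\mf p}$ is $\floor{m\mult_{E_{\mf p}}G}$. So on $W_{\mf p}$ this line bundle has a nonzero section of order at most $mA_{X'}(E)$ along $E_{\mf p}$. By generic base change, the same holds on $W$. Letting $m\to\infty$, we conclude that $-K_{X'}$ is pseudoeffective and that $\sigma_E(-K_{X'})\le A_{X'}(E)$.
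\end{proof}

\begin{remark}\label{rem:final}
Let $X$ be the ruled surface over an elliptic curve defined by the nonsplit self-extension of the trivial line bundle, and let $C$ be the section with $C^2=0$. Then $-K_X\sim2C$ is nef, so $(X,0)$ is plc. It is well known that $2C$ is the only effective $\Q$-divisor numerically equivalent to $-K_X$. So one cannot take $\mathbf M=0$ in Theorem \ref{thm:1}(3). Our method does not decide whether one can take $\mathbf M=0$ in Corollary \ref{cor:F}.
\end{remark}

\end{document}
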